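\documentclass[11pt, a4paper]{article}

\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\2}{\vspace{0.2cm}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bx}{{\rm box}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cost}{{\rm cost}}
\newenvironment{claimproof}[1]{\begin{proof}[Proof of Claim #1]\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\title{Explicit Posets and Graphs of Maximum Degree $\Delta$\\ with Dimension and Boxicity $\Omega(\Delta\log\Delta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a finite partially ordered set (poset). The dimension $\dim(P)$ is the least number of linear orderings whose intersection is $P$. The maximum degree $\Delta(P)$ is the largest number of elements comparable with a single element. In 1991, Erd\H{o}s, Kierstead and Trotter proved by a probabilistic argument that there are posets of maximum degree at most $\Delta$ and dimension $\Omega(\Delta\log\Delta)$, and this order of magnitude is now known to be best possible. Constructing such posets has remained an open problem. To the best of our knowledge, no explicit family was known to exceed the bound $\Delta+1$ given by the standard examples.

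In this paper, we solve this problem. We construct the following, deterministically and in polynomial time: (i) for every large $\Delta$, a poset of height 2 with maximum degree at most $\Delta$ and dimension $\Omega(\Delta\log\Delta)$; (ii) for every large $\Delta$, a bipartite graph with maximum degree at most $\Delta$ and boxicity $\Omega(\Delta\log\Delta)$; (iii) for every large $m$, a bipartite graph with at most $m$ edges and boxicity $\Omega(\sqrt{m\log m})$. All three bounds are tight up to a constant factor. We also state some open problems.
\end{abstract}

\section{Introduction}

We follow \cite{TrotterBook} for standard notions on posets. A {\em linear extension} of a finite poset $P$ is an ordering of its elements in which $x$ is below $y$ whenever $x<y$ in $P$. The {\em dimension} $\dim(P)$, introduced by Dushnik and Miller \cite{DM}, is the least number of linear extensions whose intersection is $P$. Thus, for every ordered pair $x,y$ of incomparable elements, one of these extensions must have $x$ above $y$. The {\em comparability graph} of $P$ joins two distinct elements if they are comparable, and $\Delta(P)$ denotes its maximum degree.

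Let $f(\Delta)$ be the maximum of $\dim(P)$ over all posets $P$ with $\Delta(P)\le\Delta$. Determining $f(\Delta)$ is one of the classical problems of dimension theory, see e.g. \cite{SmT,TrotterBook,TrotterProb}. F\"uredi and Kahn \cite{FK} proved that $f(\Delta)=O(\Delta\log^2\Delta)$. Scott and Wood \cite{SW} improved this to $\Delta\log^{1+o(1)}\Delta$, and recently Groenland, Montgomery, Nenadov and Sauermann \cite{GMNS} obtained $f(\Delta)=O(\Delta\log\Delta)$. In the other direction, the {\em standard example}, with elements $x_i,y_i$ ($0\le i\le\Delta$) and relations $x_i<y_j$ for $i\ne j$, shows that $f(\Delta)\ge\Delta+1$ for $\Delta\ge 1$. Erd\H{o}s, Kierstead and Trotter \cite{EKT} used random posets of height 2 to show that $f(\Delta)=\Omega(\Delta\log\Delta)$.

The proof in \cite{EKT} does not produce an example, and it has remained an open problem to construct one. We call a family of examples {\em explicit} if its members can be produced by a deterministic algorithm in time polynomial in $\Delta$. As far as we know, no explicit family was known to have dimension more than $\Delta+1$.

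There is a reason for this. The usual way of bounding the dimension of a concrete poset from below is to show that a single linear extension reverses only a small part of the incomparable pairs. This is how the bound for projective planes \cite{FK} is obtained, and expansion and eigenvalues are used in the same way for boxicity in \cite{ACS}. However, such an argument bounds the fractional dimension of $P$, which is at most $\Delta(P)+1$ by a theorem of Felsner and Trotter \cite{FT}. To pass $\Delta+1$, one has to show that the sets of pairs reversed by different extensions are forced to overlap.

In Section \ref{sec:construction}, for $n=2^{7s}$ we define by formulas over finite fields a poset $P_s$ of height 2 with $2n$ elements, and we show that $\Delta(P_s)\le 4n/s$. In Section \ref{sec:holes}, we bound the sizes of two sets of elements of $P_s$ with no relation between them. In Section \ref{sec:dim}, we prove our main theorem, which states that $\dim(P_s)>10^{-8}n$ for all large $s$. It follows that for every large $\Delta$ there is an explicit poset $P$ with
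\[
\Delta(P)\le\Delta \qquad\text{and}\qquad \dim(P)\ge 10^{-12}\Delta\log\Delta .
\]

We derive this in Section \ref{sec:cor}, where we also consider graphs. The {\em boxicity} $\bx(G)$ of a graph $G$ is the least $d$ such that $G$ is the intersection graph of axis-parallel boxes in $\mathbb{R}^d$. Adiga, Bhowmick and Chandran \cite{ABC} showed that the maximum boxicity of a graph of maximum degree $\Delta$ has the same order of magnitude as $f(\Delta)$. Esperet \cite{Esperet} showed that the maximum boxicity of a graph with $m$ edges is $\Theta(\sqrt{m\log m})$. Both lower bounds come from random graphs, and we attain both of them explicitly. Table \ref{table:results} compares our results with the earlier ones, and Section \ref{sec:conclusion} contains some open problems.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l||c|c|c|}\hline
 & True maximum & Earlier explicit & This paper\\ \hline\hline
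Dimension, degree $\Delta$ & $\Theta(\Delta\log\Delta)$ & $\Delta+1$ & $\Omega(\Delta\log\Delta)$\\ \hline
Boxicity, degree $\Delta$ & $\Theta(\Delta\log\Delta)$ & $\Omega(\Delta)$ & $\Omega(\Delta\log\Delta)$\\ \hline
Boxicity, $m$ edges & $\Theta(\sqrt{m\log m})$ & $\Omega(\sqrt m)$ & $\Omega(\sqrt{m\log m})$\\ \hline
\end{tabular}
\end{center}
\caption{Lower bounds from explicit constructions. The middle column gives the best bounds known to us. They come from standard examples and from complements of perfect matchings.}
\label{table:results}
\end{table}

Our proof builds on several known ideas. As in \cite{EKT}, we split the pairs reversed by a linear extension into those with an element near one end of the extension and the remaining ones. For the remaining pairs we use the function $xy+x^2y^2$ from Bourgain's two-source extractor \cite{Bourgain}. For the two ends we use a small-bias hash family in the sense of Naor and Naor \cite{NN}, built as in Alon, Goldreich, H{\aa}stad and Peralta \cite{AGHP}. Two further ingredients are needed. The first is a selection rule that grades hash values by their leading zeros, as Flajolet and Martin \cite{FM} do, and thereby hits many sets at once at the cost of only $O(\log n)$ prescribed bits. The second is the use of short keys, which makes the two ends of the extensions behave independently of each other.

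\2

We also need the following {\bf terminology and notation}. We write $\log$ for the logarithm to base 2, and $[k]=\{1,\dots,k\}$. Random elements of finite sets are always uniformly distributed. A bipartite graph with partite sets $A$ and $B$ defines a poset on $A\cup B$ in which $x<y$ exactly when $x\in A$ and $y\in B$ are adjacent. A linear extension {\em reverses} a pair $(x,y)\in A\times B$ if it has $x$ above $y$. A {\em hole} is a pair of sets $X\subseteq A$, $Y\subseteq B$ with no edge between them. Throughout, $s$ is a sufficiently large integer and all implied constants are absolute. We have not tried to optimize the constants.

\section{Constructing $P_s$ and proving $\Delta(P_s)\le 4n/s$}\label{sec:construction}

We fix the parameters
\[
Q=2^s,\qquad n=Q^7,\qquad b=\lceil\log s\rceil,\qquad p=2^{-b},\qquad L=\lfloor Q^{1/4}\rfloor,\qquad \delta=10^{-5}.
\]
Note that $1/(2s)<p\le 1/s$. Let $q$ be the least prime greater than $n$, so that $q<2n$, and let $\omega=\lceil q^{1-\delta}\rceil$.

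Let $F$ be the field with $Q$ elements. We fix a basis of $F$ over $\F_2$ and regard each element of $F$ as a string of $s$ {\em bits}. We use the convention $0^{-1}=0$. Let $V=F^7$, and let $\nu:V\to[n]$ be the lexicographic numbering of $V$. For $x=(x_1,\dots,x_7)\in V$, let $g_x(z)=x_1+x_2z+\dots+x_7z^6$.

A {\em key} is a triple $\kappa=(\alpha,\gamma,\beta)\in F^3$. It defines a map $H_\kappa:V\to F$ by
\[
H_\kappa(x)=\beta\,\bigl(\gamma+g_x(\alpha)\bigr)^{-1}.
\]
The {\em level} $\ell_\kappa(x)$ is the least $\ell\in\{0,1,\dots,b\}$ such that the first $b-\ell$ bits of $H_\kappa(x)$ are zero. A pair of keys $(\kappa,\lambda)$ {\em selects} $x$ if the first $2\ell_\kappa(x)$ bits of $H_\lambda(x)$ are zero. In particular, an element of level 0 is always selected.

Every $v\in V$ carries the two keys $\kappa(v)=(v_1,v_2,v_3)$ and $\lambda(v)=(v_4,v_5,v_6)$. We call $v$ {\em proper} if $v_1\ne v_4$ and $v_3v_6\ne0$. A random $v$ fails to be proper with probability at most $3/Q$. We say that $v$ {\em selects} $x$ if $v$ is proper and $(\kappa(v),\lambda(v))$ selects $x$.

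Let $A$ and $B$ be disjoint copies of $V$. In the bipartite graph $G_s$, vertices $x\in A$ and $y\in B$ are adjacent if at least one of the following holds:
\begin{enumerate}[label=(E\arabic*)]
\item\label{e1} $y$ selects $x$;
\item\label{e2} $x$ selects $y$;
\item\label{e3} $\nu(x)\nu(y)+\nu(x)^2\nu(y)^2$ is congruent modulo $q$ to one of $0,1,\dots,\omega-1$.
\end{enumerate}
Let $P_s$ be the poset defined by $G_s$. The definition is symmetric in $A$ and $B$. The prime $q$ and a representation of $F$ can be found by exhaustive search, so $P_s$ can be computed deterministically in time polynomial in $n$.

\begin{lemma}\label{lem:degree}
Every vertex of $G_s$ is incident with at most $5n^{1-\delta}$ edges satisfying \ref{e3}, and $\Delta(P_s)\le 4n/s$.
\end{lemma}

\begin{proof}
Fix $x$. As $\nu(x)\not\equiv0\pmod q$, the polynomial $\nu(x)z+\nu(x)^2z^2$ takes each value of $\F_q$ at most twice. Hence \ref{e3} gives at most $2\omega\le5n^{1-\delta}$ edges at $x$.

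Suppose that $(H_\kappa(x),H_\lambda(x))$ is uniformly distributed on $F^2$. Then the level of $x$ is 0 with probability $p$, and it is $\ell\in[b]$ with probability $2^{\ell-1}p$. So $(\kappa,\lambda)$ selects $x$ with probability
\[
p+\sum_{\ell=1}^b 2^{\ell-1}p\cdot4^{-\ell}<\frac{3p}{2}.
\]

First let $v$ be fixed and proper, and let $x$ be random. As $v_1\ne v_4$, the linear map $x\mapsto(g_x(v_1),g_x(v_4))$ is onto $F^2$. Moreover, $u\mapsto\beta(\gamma+u)^{-1}$ is a permutation of $F$ when $\beta\ne0$. Thus, the pair $(H_{\kappa(v)}(x),H_{\lambda(v)}(x))$ is uniformly distributed, and $v$ selects at most $3pn/2$ elements.

Now let $x$ be fixed and let $v$ be random. With probability at least $1-2/Q$, both $v_2+g_x(v_1)$ and $v_5+g_x(v_4)$ are nonzero. In this case the choice of $v_3$ and $v_6$ makes the same pair uniformly distributed. Thus, $x$ is selected by at most $(3p/2+2/Q)n$ elements.

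Therefore, $\Delta(P_s)\le(3p+2/Q)n+5n^{1-\delta}\le4n/s$.
\end{proof}

\section{Upper bounds on the size of holes}\label{sec:holes}

In this section we use only the edges satisfying \ref{e3}. We need the following special case of the incidence theorem of Stevens and de Zeeuw.

\begin{thm}\cite{SdZ}\label{thm:incidence}
Let $q$ be a prime and let $N\le q^{4/3}$. The number of incidences between at most $N$ points and at most $N$ lines in $\F_q^2$ is $O(N^{22/15})$.
\end{thm}

The next lemma is a version of Bourgain's estimate \cite{Bourgain} for sets of very different sizes. The argument is his, and we include it since we need this form.

\begin{lemma}\label{lem:holes}
If $(X,Y)$ is a hole of $G_s$ and $|X|,|Y|\ge L$, then $|X||Y|<q^{1-\delta}$.
\end{lemma}

\begin{proof}
Using $\nu$, we regard $X$ and $Y$ as subsets of $\F_q$. Assume, to the contrary, that $|X||Y|\ge q^{1-\delta}$. By symmetry, we may assume that $|X|\le|Y|$. If $|X|>\lceil\sqrt q\,\rceil$, then we shrink $X$ to size $\lceil\sqrt q\,\rceil$, which keeps $|X||Y|\ge q$. Thus, $m=|X|$ satisfies
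\[
q^{1/29}\le L\le m\le\lceil\sqrt q\,\rceil .
\]
For $(u,v)\in\F_q^2$, let $r(u,v)$ be the number of triples $(x_1,x_2,x_3)\in X^3$ with $x_1+x_2+x_3=u$ and $x_1^2+x_2^2+x_3^2=v$. Then $\sum r(u,v)=m^3$. As $q$ is odd, an unordered pair of elements of $\F_q$ is determined by its sum and its sum of squares. In particular, $r(u,v)\le2m$.

\2

{\bf Claim A:} $\sum r(u,v)^2=O(m^{4-1/40})$.

\begin{claimproof}{A}
If $(x_1,x_2,x_3)$ is counted by $r(u,v)$, then $x_3=u-x_1-x_2$ and so
\[
v-u^2=-2(x_1+x_2)u+x_1^2+x_2^2+(x_1+x_2)^2 .
\]
Hence the point $(u,v-u^2)$ lies on a line that depends only on $\{x_1,x_2\}$ and determines this pair. There are at most $m^2$ such lines, and $r(u,v)$ is at most twice the number of them through $(u,v-u^2)$.

Call $(u,v)$ {\em rich} if $r(u,v)\ge m^{1-1/40}$. There are at most $m^{2+1/40}\le q^{4/3}$ rich pairs. By Theorem \ref{thm:incidence}, the sum of $r(u,v)$ over the rich pairs is $O(m^{(2+1/40)\cdot22/15})=O(m^{2.97})$. Therefore,
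\[
\sum r(u,v)^2\le m^{1-1/40}\cdot m^3+2m\cdot O(m^{2.97})=O(m^{4-1/40}).\qedhere
\]
\end{claimproof}

Let $e(z)=\exp(2\pi iz/q)$, and for $t\in\F_q$ let $S(t)=\sum_{x\in X}\sum_{y\in Y}e(t(xy+x^2y^2))$.

\2

{\bf Claim B:} $|S(t)|\le q^{-2\delta}m|Y|$ for every $t\ne0$.

\begin{claimproof}{B}
Let $T(y)=\sum_{x\in X}e(t(xy+x^2y^2))$, and choose complex numbers $\theta_y$ of modulus 1 with $|T(y)|^3=\theta_yT(y)^3$. Let $W(u,v)=\sum_{y\in Y}\theta_y\,e(t(uy+vy^2))$. Two applications of H\"older's inequality give
\begin{align*}
|S(t)|^3&\le|Y|^2\sum_{y\in Y}|T(y)|^3=|Y|^2\sum_{u,v}r(u,v)W(u,v)\\
&\le|Y|^2\Bigl(\sum_{u,v} r(u,v)\Bigr)^{1/2}\Bigl(\sum_{u,v} r(u,v)^2\Bigr)^{1/4}\Bigl(\sum_{u,v}|W(u,v)|^4\Bigr)^{1/4}.
\end{align*}
The equations $y_1+y_2=y_3+y_4$ and $y_1^2+y_2^2=y_3^2+y_4^2$ have at most $2|Y|^2$ common solutions in $Y^4$. So $\sum|W(u,v)|^4\le2q^2|Y|^2$ by orthogonality. By Claim A,
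\[
\left(\frac{|S(t)|}{m|Y|}\right)^{12}=O\left(\frac{q^2}{(m|Y|)^2\,m^{1/40}}\right)=O\bigl(q^{2\delta-1/1160}\bigr).
\]
This is at most $q^{-24\delta}$, as $26\delta<1/1160$.
\end{claimproof}

Let $I(t)=\sum_{z=0}^{\omega-1}e(-tz)$. The number of pairs in $X\times Y$ satisfying \ref{e3} is $\frac1q\sum_{t\in\F_q}I(t)S(t)$. We have $|I(t)|\le q/(2|t|)$ for all integers $t$ with $0<|t|<q/2$. Hence, by Claim B, this number is at least
\[
m|Y|\left(\frac{\omega}{q}-(1+\ln q)\,q^{-2\delta}\right)>0 .
\]
So $(X,Y)$ is not a hole, a contradiction.
\end{proof}

\section{Proving $\dim(P_s)>10^{-8}n$}\label{sec:dim}

Our main result is the following.

\begin{thm}\label{thm:main}
For every sufficiently large $s$, we have $\dim(P_s)>10^{-8}n$.
\end{thm}

The first subsection contains two lemmas on the maps $H_\kappa$, and the second contains the proof of the theorem.

\subsection{Preliminary results}

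A {\em pattern} of {\em size} $t$ prescribes the values of $t$ of the bits of the strings $H(x)$, $x\in V$. Its {\em support} is the set of those $x$ for which some bit of $H(x)$ is prescribed. A key $\kappa$ {\em matches} the pattern if $H=H_\kappa$ has the prescribed values.

\begin{lemma}\label{lem:bias}
Consider a pattern of size $t$ whose support has at most $m$ elements. The probability that a random key matches it differs from $2^{-t}$ by at most $3m^2/Q$.
\end{lemma}

\begin{proof}
We may assume that $t\ge1$ and that the support is $\{x^1,\dots,x^m\}$. Let $\kappa=(\alpha,\gamma,\beta)$ be random and let $u_j=g_{x^j}(\alpha)$. Every $\F_2$-linear map $F\to\F_2$ has the form $a\mapsto\Tr(ca)$ for some $c\in F$, where $\Tr$ is the trace. So the sum modulo 2 of a nonempty set of the $t$ relevant bits of $H_\kappa$ equals
\[
\Tr(\beta R),\qquad\text{where}\quad R=\sum_{j=1}^m c_j(\gamma+u_j)^{-1},
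\]
and $c_1,\dots,c_m\in F$ are fixed and not all zero.

The polynomials $g_{x^j}$ are distinct and have degree at most 6. Hence $u_1,\dots,u_m$ are distinct except with probability at most $6\binom m2/Q$. If they are distinct, then $\sum_jc_j\prod_{k\ne j}(z+u_k)$ is a nonzero polynomial of degree at most $m-1$, and so $R=0$ for at most $2m-1$ values of $\gamma$. Thus, $\Pr[R=0]\le3m^2/Q$. When $R\ne0$, the choice of $\beta$ makes $\Tr(\beta R)$ uniform. Therefore, $|\E(-1)^{\Tr(\beta R)}|\le3m^2/Q$.

The indicator that $\kappa$ matches the pattern is the average of $2^t$ terms, one for each subset of the $t$ bits. The term of the empty set is 1, and every other term has the form $\pm(-1)^{\Tr(\beta R)}$. The lemma follows.
\end{proof}

For a nonempty set $S\subseteq V$, let $\ell_\kappa(S)=\min_{x\in S}\ell_\kappa(x)$. The next lemma is the reason for introducing levels.

\begin{lemma}\label{lem:levels}
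Let $S_1,\dots,S_{L-1}$ be subsets of $V$ with $|S_a|=a$ for every $a$, and let $\kappa$ be a random key. Then $\E\sum_{a=1}^{L-1}\ell_\kappa(S_a)\le17s$.
\end{lemma}

\begin{proof}
Fix $a\in[L-1]$ and $\ell\in\{0,\dots,b-1\}$, and let $\theta=2^\ell p$ and $\mu=a\theta$. Let $Z_x$ be the indicator that the first $b-\ell$ bits of $H_\kappa(x)$ are zero, and let $Z=\sum_{x\in S_a}Z_x$. Then $\ell_\kappa(S_a)>\ell$ exactly when $Z=0$.

If the variables $Z_x$ were independent with mean $\theta$, then we would have $\E(Z-\mu)^4\le3\mu^2+\mu$. Write $(Z-\mu)^4$ as a sum of $a^4$ products of four factors $Z_x-\theta$, and expand each product into 16 terms. Every term is a constant of absolute value at most 1 times the indicator of matching a pattern with at most four elements in its support. By Lemma \ref{lem:bias}, its expectation is within $48/Q$ of the value in the independent case. Hence $\E(Z-\mu)^4\le3\mu^2+\mu+768a^4/Q$. By Markov's inequality when $\mu\ge2$, and trivially when $\mu<2$,
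\[
\Pr[\ell_\kappa(S_a)>\ell]\le\min\left\{1,\frac{4}{(a\theta)^2}\right\}+\frac{768}{Qp^4}.
\]
The sum of the first term over all $a\ge1$ is at most $\int_0^\infty\min\{1,4/(z\theta)^2\}\,dz=4/\theta$. Summing also over $\ell$, we obtain
\[
\E\sum_{a=1}^{L-1}\ell_\kappa(S_a)\le\sum_{\ell=0}^{b-1}\frac{4}{2^\ell p}+\frac{768\,bL}{Qp^4}\le\frac8p+s\le17s.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

The plan is as follows. Given few linear extensions, we look for a non-adjacent pair $(x,y)$ that none of them reverses. By Lemma \ref{lem:holes}, few reversed pairs have $x$ far from the top and $y$ far from the bottom of the extension. Whenever $x$ is near the top, we arrange that $y$ selects an element above $x$. Whenever $y$ is near the bottom, we arrange that $x$ selects an element below $y$. Each of these two requirements comes down to $M$ prescribed bits, where $M$ is a small multiple of $s$, and we show that they hold together for roughly $4^{-M}n^2$ pairs.

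\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $P_s$ is the intersection of linear extensions $\sigma_1,\dots,\sigma_d$, where $d\le10^{-8}n$. Then every non-adjacent pair in $A\times B$ is reversed by some $\sigma_i$.

The {\em position} of $x\in A$ in $\sigma_i$ is its place among the elements of $A$, counted from the top. The {\em position} of $y\in B$ in $\sigma_i$ is its place among the elements of $B$, counted from the bottom. A pair $(x,y)$ is {\em deep} if it is reversed by some $\sigma_i$ in which both $x$ and $y$ have position at least $L$.

\2

{\bf Claim A:} There are at most $n^{2-\delta}\ln n$ deep pairs.

\begin{claimproof}{A}
Suppose that $\sigma_i$ reverses $(x,y)$, and that $x$ and $y$ have positions $u\ge L$ and $v\ge L$. Then the $u$ highest elements of $A$ are all above the $v$ lowest elements of $B$, and so these two sets form a hole. By Lemma \ref{lem:holes}, we have $v<q^{1-\delta}/u$. Thus, the number of deep pairs is at most $d\sum_{u=L}^nq^{1-\delta}/u\le n^{2-\delta}\ln n$.
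\end{claimproof}

We now record the top of each extension, in such a way that no element is recorded too often. For $i=1,\dots,d$ in turn, let the {\em list} $R_i$ consist of the $L$ highest elements in $\sigma_i$ among those elements of $A$ that belong to fewer than $L^2$ of the lists $R_1,\dots,R_{i-1}$. At any time, at most $dL/L^2\le n/L$ elements belong to $L^2$ lists, so this is possible.

In the end, every element belongs to at most $L^2$ lists. We call it {\em frequent} if it belongs to exactly $L^2$ lists. There are at most $n/L$ frequent elements. If $x$ is not frequent, then it was available at every step, and so the following holds:
\begin{equation}\label{eq:position}
\text{if $x$ is not frequent and $x\notin R_i$, then $x$ has position more than $L$ in $\sigma_i$.}
\end{equation}

For $x\in R_i$, let $S_i(x)$ be the set of elements of $R_i$ that are above $x$ in $\sigma_i$. For $x\in A$ and a key $\kappa$, let $\cost(x,\kappa)$ be the sum of $\ell_\kappa(S_i(x))$ over all $i$ with $x\in R_i$ and $S_i(x)\ne\emptyset$. Let $M=\lfloor\delta s\rfloor$. We call $(x,\kappa)$ {\em good} if
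\begin{enumerate}[label=(\alph*)]
\item\label{g1} $x$ is not frequent,
\item\label{g2} $x$ is not the highest element of any list,
\item\label{g3} $\ell_\kappa(x)\ge1$, and
\item\label{g4} $2\,\cost(x,\kappa)<M$.
\end{enumerate}

{\bf Claim B:} If $x\in A$ and $\kappa$ are random and independent, then $(x,\kappa)$ is good with probability at least $0.9$.

\begin{claimproof}{B}
Conditions \ref{g1} and \ref{g2} fail with probability at most $1/L$ and $d/n\le10^{-8}$, respectively. By Lemma \ref{lem:bias}, condition \ref{g3} fails with probability at most $p+3/Q$.

For each $i$, the nonempty sets $S_i(x)$ with $x\in R_i$ have sizes $1,2,\dots,L-1$. By Lemma \ref{lem:levels}, we have $\E\,\cost(x,\kappa)\le17sd/n$. So \ref{g4} fails with probability at most $34\cdot10^{-8}s/M\le0.035$. The four bounds add up to less than $0.1$.
\end{claimproof}

With every good pair $(x,\kappa)$ we associate a pattern $\Pi(x,\kappa)$ as follows. For each $i$ with $x\in R_i$, the set $S_i(x)$ is nonempty by \ref{g2}. Choose $z_i\in S_i(x)$ of least level, and prescribe the first $2\ell_\kappa(z_i)$ bits of $H(z_i)$ to be 0. By \ref{g4}, fewer than $M$ bits are prescribed in this way, and none of them is a bit of $H(x)$. Then prescribe initial bits of $H(x)$ to be 1 until the pattern has size exactly $M$. This is possible as $M\le s$.

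At least one bit of $H(x)$ is prescribed. Together with \ref{g3}, this gives the following:
\begin{equation}\label{eq:select}
\text{if $\lambda$ matches $\Pi(x,\kappa)$, then $(\kappa,\lambda)$ selects every $z_i$ and does not select $x$.}
\end{equation}

A {\em class} of $A$ or $B$ is a set of $Q$ elements that agree in their first six coordinates, that is, which carry the same two keys.

\2

{\bf Claim C:} Fix a class $K\subseteq A$ and a key $\kappa$. Let $\varphi_0$ be the proportion of elements $x\in K$ for which $(x,\kappa)$ is good. Let $\varphi(\lambda)$ be the proportion of elements $x\in K$ for which $(x,\kappa)$ is good and $\lambda$ matches $\Pi(x,\kappa)$. Then, for a random key $\lambda$,
\[
\E\,\bigl|\varphi(\lambda)-2^{-M}\varphi_0\bigr|\le Q^{-1/10}.
\]

\begin{claimproof}{C}
Let $K'$ be the set of $x\in K$ for which $(x,\kappa)$ is good. For $x\in K'$, let $T_x$ be the support of $\Pi(x,\kappa)$, and let $I_x$ be the indicator that $\lambda$ matches $\Pi(x,\kappa)$. Then
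\[
\varphi(\lambda)-2^{-M}\varphi_0=\frac1Q\sum_{x\in K'}(I_x-2^{-M}).
\]
We have $|T_x|\le M$, and every element of $T_x$ is equal to $x$ or shares a list with $x$. An element belongs to at most $L^2$ lists, so it lies in at most $L^3+1$ of the sets $T_x$. Hence, for each $x\in K'$, at most $M(L^3+1)\le2sL^3$ elements $x'\in K'$ satisfy $T_x\cap T_{x'}\ne\emptyset$.

If $T_x\cap T_{x'}=\emptyset$, then $I_xI_{x'}$ is the indicator of matching a pattern of size $2M$ with at most $2M$ elements in its support. Applying Lemma \ref{lem:bias} to $I_xI_{x'}$, $I_x$ and $I_{x'}$, we obtain
\[
\bigl|\E\,(I_x-2^{-M})(I_{x'}-2^{-M})\bigr|\le\frac{12M^2+3M^2+3M^2}{Q}=\frac{18M^2}{Q}.
\]
For the other pairs $x,x'$, this expectation has absolute value at most 1. Therefore,
\[
\E\,\bigl(\varphi(\lambda)-2^{-M}\varphi_0\bigr)^2\le\frac{18M^2}{Q}+\frac{2sL^3}{Q}\le Q^{-1/5},
\]
and the claim follows from the Cauchy--Schwarz inequality.
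\end{claimproof}

We make the same definitions for $B$, reading each $\sigma_i$ from the bottom. This gives lists $R'_1,\dots,R'_d\subseteq B$, good pairs $(y,\kappa)$ with $y\in B$, and patterns $\Pi(y,\kappa)$. Statements (\ref{eq:position}) and (\ref{eq:select}) and Claims B and C hold for them as well. We call $(x,y)\in A\times B$ {\em blocked} if
\begin{enumerate}[label=(\roman*)]
\item\label{b1} $(x,\kappa(y))$ is good and $\lambda(y)$ matches $\Pi(x,\kappa(y))$, and
\item\label{b2} $(y,\kappa(x))$ is good and $\lambda(x)$ matches $\Pi(y,\kappa(x))$.
\end{enumerate}

{\bf Claim D:} A random pair $(x,y)\in A\times B$ is blocked with probability at least $0.8\,Q^{-2\delta}-2Q^{-1/10}$.

\begin{claimproof}{D}
We condition on the class of $x$ and the class of $y$. This fixes the four keys $\kappa(x)$, $\lambda(x)$, $\kappa(y)$ and $\lambda(y)$, which are uniform and independent. After the conditioning, \ref{b1} depends only on $x_7$ and \ref{b2} depends only on $y_7$. So these two events are conditionally independent.

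Let $\varphi$ and $\psi$ be the conditional probabilities of \ref{b1} and \ref{b2}. Let $\varphi_0$ and $\psi_0$ be the conditional probabilities that $(x,\kappa(y))$ is good and that $(y,\kappa(x))$ is good, respectively. The probability that $(x,y)$ is blocked is $\E(\varphi\psi)$.

Apply Claim C with the class of $x$ and the key $\kappa(y)$ fixed and with $\lambda(y)$ random. Averaging over the fixed data gives $\E|\varphi-2^{-M}\varphi_0|\le Q^{-1/10}$. In the same way, $\E|\psi-2^{-M}\psi_0|\le Q^{-1/10}$. All of these quantities lie in $[0,1]$, and so
\[
\E(\varphi\psi)\ge4^{-M}\E(\varphi_0\psi_0)-2Q^{-1/10}.
\]
By Claim B, $\E(\varphi_0\psi_0)\ge\E\varphi_0+\E\psi_0-1\ge0.8$. As $4^{-M}\ge Q^{-2\delta}$, the claim follows.
\end{claimproof}

We can now finish the proof. For a random pair $(x,y)$, the probability that $x$ or $y$ is not proper is at most $6/Q$. By Lemma \ref{lem:degree}, the pair satisfies \ref{e3} with probability at most $5n^{-\delta}$. By Claim A, it is deep with probability at most $n^{-\delta}\ln n$. Since $n^{-\delta}=Q^{-7\delta}$, for large $s$ we have
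\[
0.8\,Q^{-2\delta}-2Q^{-1/10}>\frac6Q+(5+\ln n)\,n^{-\delta}.
\]
By Claim D, there is therefore a blocked pair $(x,y)$ of proper elements that does not satisfy \ref{e3} and is not deep.

By (\ref{eq:select}), $y$ does not select $x$ and $x$ does not select $y$. So $x$ and $y$ are non-adjacent, and some $\sigma_i$ has $x$ above $y$. There are three cases.

\2

\noindent{\bf Case 1:} $x\in R_i$. By (\ref{eq:select}), $y$ selects an element $z\in A$ that is above $x$ in $\sigma_i$. Then $z<y$ in $P_s$ by \ref{e1}, although $z$ is above $y$ in $\sigma_i$.

\2

\noindent{\bf Case 2:} $y\in R'_i$. In the same way, $x$ selects an element $z\in B$ that is below $y$ in $\sigma_i$. Then $x<z$ in $P_s$ by \ref{e2}, although $z$ is below $x$ in $\sigma_i$.

\2

\noindent{\bf Case 3:} $x\notin R_i$ and $y\notin R'_i$. Neither $x$ nor $y$ is frequent, as $(x,y)$ is blocked. By (\ref{eq:position}), both have position more than $L$ in $\sigma_i$, and so $(x,y)$ is deep.

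\2

Each case gives a contradiction, and the theorem is proved.
\end{proof}

\section{Explicit lower bounds for every $\Delta$ and for boxicity}\label{sec:cor}

\begin{thm}\label{thm:delta}
There is a deterministic algorithm that, given a sufficiently large integer $\Delta$, outputs in time polynomial in $\Delta$ a poset $P$ of height 2 with at most $\Delta\log\Delta$ elements such that $\Delta(P)\le\Delta$ and $\dim(P)\ge10^{-12}\Delta\log\Delta$.
\end{thm}

\begin{proof}
Let $s$ be the largest integer with $4\cdot2^{7s}/s\le\Delta$, and output $P=P_s$. By Lemma \ref{lem:degree}, $\Delta(P)\le\Delta$. As $s\le\log\Delta$, the poset has $2n\le\Delta s/2\le\Delta\log\Delta$ elements, and the running time is polynomial in $\Delta$.

By the maximality of $s$, we have $2^{7(s+1)}>\Delta(s+1)/4\ge\Delta$. Hence $s+1>(\log\Delta)/7$ and
\[
n>\frac{\Delta(s+1)}{512}>\frac{\Delta\log\Delta}{3584}.
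\]
The bound on $\dim(P)$ now follows from Theorem \ref{thm:main}.
\end{proof}

To pass to graphs, we use the following result of Adiga, Bhowmick and Chandran.

\begin{thm}\cite{ABC}\label{thm:abc}
If $P$ is a poset that is not a chain and $G$ is its comparability graph, then $\dim(P)\le2\,\bx(G)$.
\end{thm}

\begin{cor}\label{cor:box}
For all sufficiently large integers $\Delta$ and $m$, the following graphs can be constructed deterministically in time polynomial in $\Delta$ and $m$, respectively:
\begin{enumerate}[label=(\roman*)]
\item a bipartite graph with maximum degree at most $\Delta$ and boxicity $\Omega(\Delta\log\Delta)$;
\item a bipartite graph with at most $m$ edges and boxicity $\Omega(\sqrt{m\log m})$.
\end{enumerate}
\end{cor}

\begin{proof}
The comparability graph of $P_s$ is $G_s$. So (i) follows from Theorems \ref{thm:delta} and \ref{thm:abc}.

For (ii), let $s$ be the largest integer with $4\cdot2^{14s}/s\le m$. By Lemma \ref{lem:degree}, $G_s$ has at most $4n^2/s\le m$ edges. By the maximality of $s$, we have $s=\Omega(\log m)$ and $n^2=\Omega(ms)$. By Theorems \ref{thm:main} and \ref{thm:abc}, $\bx(G_s)=\Omega(n)=\Omega(\sqrt{m\log m})$.
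\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have given explicit posets of maximum degree at most $\Delta$ and dimension $\Omega(\Delta\log\Delta)$, and explicit graphs whose boxicity has the largest possible order of magnitude for their maximum degree or number of edges. Since the fractional dimension of $P_s$ is at most $\Delta(P_s)+1$ \cite{FT}, our posets also give an explicit gap of order $\log n$ between dimension and fractional dimension.

Our proof needs $s$ to be very large, and it says nothing about small degrees. It is known that $f(2)=3$, see e.g. \cite{SmT}, and we do not know the answer to the following question.

\begin{problem}
What is the least $\Delta\ge2$ such that $f(\Delta)>\Delta+1$? In particular, is $f(3)=4$?
\end{problem}

All elements of a class carry the same keys, so $G_s$ contains large complete bipartite subgraphs. We use this structure in Claim D, but random posets do not have it. It would be interesting to avoid it.

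\begin{problem}
Is there an explicit family of posets $P$ of height 2 whose comparability graphs have no 4-cycles and for which $\dim(P)/\Delta(P)$ is unbounded?
\end{problem}

Finally, a simpler algebraic example may exist. For an integer $k\ge2$ and a prime $q\equiv1\pmod k$, let $P_{q,k}$ be the poset on two copies of $\F_q$ in which an element $x$ of the first copy is less than an element $y$ of the second exactly when $x+y$ is a nonzero $k$th power.

\begin{problem}
Is $\dim(P_{q,k})=\Omega(q)$ when $k=\Theta(\log q)$?
\end{problem}

\end{document}
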